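# Hodge Bundles, a Maximum Principle and Reznikov's Superrigidity Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\subset SU(2,1)$ be a cocompact lattice whose ball quotient has $b_1=0$ and whose tautological bundle generates the Picard group modulo torsion. We prove Reznikov's superrigidity statement for every semisimple, non-monomial representation of $\Gamma$ in $SL(3,\mathbb C)$, in particular for every Zariski dense one. For the other representations we show that the statement is equivalent to a vanishing of first cohomology, which neither the original argument nor ours establishes.

**Résumé.** Nous démontrons l'énoncé de superrigidité de Reznikov pour les représentations semi-simples non monomiales dans $SL(3,\mathbb C)$. Les cas restants équivalent à une annulation cohomologique que nous ne démontrons pas.

## 0. Main Theorem

Archimedean superrigidity holds for irreducible lattices of higher rank by Margulis, and for quaternionic and Cayley lattices by Corlette [C]. In $SU(2,1)$ it can fail, and one looks for conditions on the ball quotient that restore it. Rogawski conjectured that a cocompact lattice is arithmetic when its quotient has $b_1=0$ and Picard number one. Reznikov [R] addressed the archimedean side of this question under one more hypothesis.

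Let $\Gamma\subset SU(2,1)$ be a torsion-free cocompact lattice, $X=B^2/\Gamma$, and $\rho_0$ the natural representation. The tautological line bundle $\ell$ is ample, and $K_X=\ell^3$. Throughout we make Reznikov's assumptions:
$$b_1(X)=0,\qquad \operatorname{Pic}(X)/\mathrm{tors}=\mathbb Z\,[\ell].$$

Call a representation *standard* if it is conjugate to $\chi\otimes\rho_0$ or $\chi\otimes\rho_0^*$ for a character $\chi$. Call it *unitary* if it preserves a positive Hermitian form, that is, if its real Zariski closure is compact. Call it *monomial* if it permutes three independent lines. Reznikov's statement is:

**(R)** *Every representation $\Gamma\to SL(3,\mathbb C)$ is standard or unitary.*

The dual $\rho_0^*$ is not mentioned in [R]. It has to be included, since it is not a twist of $\rho_0$ (see §1).

The argument in [R] deforms a representation to a variation of Hodge structure and classifies the variations of type $(2,1)$. Variations of type $(1,1,1)$ are not treated. Nor is the case of a unitary limit, where the local rigidity of $\rho_0$ says nothing about the representation one started from.

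**Main Theorem.** *Let $\rho:\Gamma\to SL(3,\mathbb C)$ be semisimple. Then $\rho$ is standard or unitary, unless it is monomial and $\Gamma$ has a subgroup of index $2$ or $3$ with infinite abelianization. In particular, every Zariski dense representation is standard or unitary.*

This falls short of (R) for monomial and for non-semisimple representations. In §4 we show that (R) for these is equivalent to two vanishing statements for $H^1$. I cannot prove them, and [R] does not address them.

Section 1 replaces the whole argument of [R] by one vanishing theorem and one determinant, and it covers all Hodge types. It needs no restriction to curves, no extension across points, and no stability of the uniformizing Higgs bundle. Sections 2 and 3 supply the step missing from [R], the case of a unitary limit.

The determinant in §1 is Reznikov's. Type $(1,1,1)$ was studied for Picard number one by Klingler [K, Prop. 3.3], and in general by Langer and Simpson [LS]. The latter use Bogomolov's lemma, of which (1) below is an easy case. Klingler [K] and Yeung [Y] studied Zariski dense representations of these groups over local fields in proving that fake projective planes are arithmetic, and I claim no priority for the Zariski dense statement. In rank two, He and Liu [HL] found the corresponding obstruction from double covers. I have not found Lemma 2.1, or its use here, in the literature.

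## 1. Computations with Hodge bundles

We use the following results of Simpson [S1], [S2].

* Semisimple representations correspond to polystable Higgs bundles $(E,\theta)$ with vanishing rational Chern classes. Irreducible means stable, and unitary means $\theta=0$.
* The correspondence respects sums, duals, tensor products and restriction to curves, and it is a homeomorphism of moduli spaces.
* The circle acts by $\theta\mapsto e^{it}\theta$. Its fixed points are the variations of Hodge structure, for which $E=\bigoplus E^p$ with $\theta E^p\subset E^{p-1}\otimes\Omega^1_X$.

The Higgs bundle of $\rho_0$ is $\ell\oplus(\ell\otimes T_X)$, with $\theta$ the tautological map $\ell\to(\ell\otimes T_X)\otimes\Omega^1_X$. Here $\ker\theta$ has rank two, while for the dual it has rank one. So $\rho_0^*$ is not a twist of $\rho_0$.

By Weil [W], $H^1(\Gamma,\mathfrak{sl}_3)=0$ for the action $\operatorname{Ad}\rho_0$. Since also $b_1(X)=0$, the standard representations form finitely many isolated points of the $GL(3,\mathbb C)$ character variety.

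Define $\deg F\in\mathbb Z$ by $c_1(F)=(\deg F)[\ell]$ modulo torsion. A line bundle $N$ of positive degree is ample, so $H^0(\Omega_X^1\otimes N^{-1})=0$ by the Akizuki–Nakano vanishing theorem. Thus, for line bundles $P$ and $Q$,
$$\operatorname{Hom}(P,\,Q\otimes\Omega^1_X)\ne0\ \Longrightarrow\ \deg Q\ge\deg P.\tag{1}$$

**1.1. Proposition.** *An irreducible variation of Hodge structure on $X$ of rank at most $3$, with $\theta\neq0$, is standard.*

*Proof.* There are at least two pieces $E^p$. After dualizing, we may assume that the top one is a line bundle $A$. The sum $F$ of the others is $\theta$-invariant, so stability gives $a:=\deg A=-\deg F\ge1$.

Suppose all pieces are line bundles. Since $(E,\theta)$ is indecomposable, $\theta$ maps each piece nontrivially to the next. By (1) all pieces then have positive degree, which contradicts $\deg E=0$.

So $F$ is a single piece of rank two, $\theta|_F=0$, and $\theta$ is a nonzero map $\phi:A\otimes T_X\to F$. If $\phi$ had generic rank one, the saturation of its image would be a line bundle killed by $\theta$. Its degree would be positive by (1), contradicting stability.

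Hence $\det\phi$ is a nonzero section of $\det F\otimes A^{-2}\otimes K_X$, a line bundle of degree $3-3a\le0$. This forces $a=1$, and $\det\phi$ vanishes nowhere. So $\phi$ is an isomorphism and $A\otimes\ell^{-1}$ is torsion. Therefore $(E,\theta)$ is the Higgs bundle of $\rho_0$ twisted by a character. ∎

**1.2. Corollary.** *Every representation $\Gamma\to SL(3,\mathbb C)$ is standard or can be deformed to a unitary one.*

*Proof.* It can be deformed to a variation of Hodge structure [S1, Theorem 3], which is unitary or standard by 1.1. The conjugacy class of a standard representation is open in the representation variety by Weil's theorem, and closed by irreducibility. ∎

This already proves (R) for rigid irreducible representations, such as the Galois conjugates of $\rho_0$.

## 2. A maximum principle

**2.1. Lemma.** *Let $(N,I,J,K)$ be a hyperkähler manifold and $f$ a smooth function on it. Suppose that $\xi=I\nabla f$ is a Killing field and that the Hessian $H$ of $f$ satisfies*
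$$H+J^{-1}HJ=1.\tag{2}$$
*If $\frac12<c<1$, then $\xi$ vanishes at every local maximum of $u=cf-\frac12|\nabla f|^2$.*

*Proof.* Since $\nabla\xi=IH$ is skew, $H$ commutes with $I$. At a critical point of $u$ we have $H\nabla f=c\nabla f$. Suppose $\xi\neq0$ there, and put $e=\xi/|\xi|$. By (2), the vectors $e,Ie,Je,Ke$ are eigenvectors of $H$ with eigenvalues $c,\ c,\ 1-c,\ 1-c$.

The usual formula for the Hessian of the squared length of a Killing field gives
$$\nabla^2u(v,v)=c\langle Hv,v\rangle-|Hv|^2+|\xi|^2R(v,e,e,v).$$
Sum this over the four vectors. The curvature terms cancel. Indeed, $R$ is invariant under $I,J,K$ acting on its first two arguments, so the Bianchi identity
$$R(Ie,Je,Ke,e)+R(Je,Ke,Ie,e)+R(Ke,Ie,Je,e)=0$$
says that $R(Ke,e,e,Ke)+R(Ie,e,e,Ie)+R(Je,e,e,Je)=0$. What remains is
$$2c-2c^2-2(1-c)^2=2(1-c)(2c-1)>0,$$
so the point is not a local maximum. ∎

We apply this to Hitchin's moduli space. Let $C$ be a compact curve of genus at least two. Let $M$ be the space of polystable Higgs bundles of rank $r$ and degree $0$ on $C$, and $M^s$ its stable locus. Each Higgs bundle carries its harmonic metric, whose curvature is $-[\theta,\theta^*]$.

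For a matrix $A$, put $|A|^2=\operatorname{tr}AA^*$ and $\delta(A)=|[A,A^*]|^2/|A|^2$, with $\delta(0)=0$. Writing locally $\theta=A\,dz$, set
$$f=\tfrac12\|\theta\|^2=\tfrac12\int_C|A|^2\,i\,dz\wedge d\bar z,\qquad \nu=\int_C\delta(A)\,i\,dz\wedge d\bar z .$$
Thus $\nu=0$ exactly when $\theta$ is everywhere normal. The following facts are standard ([H, §§6, 7, 9], [S2, §7], [F], [HKLR]).

* $M$ is homeomorphic to the space of solutions of Hitchin's equations modulo unitary gauge transformations. In particular $f$ and $\nu$ are continuous. Moreover $f$ is proper.
* $M^s$ is hyperkähler, with $I$ the complex structure of Higgs bundles and $J$ that of representations.
* The field $I\nabla f$ generates the circle action, which is isometric. The function $f$ is a Kähler potential for $J$; this is (2).
* The vector $\nabla f$ is the class of the deformation $(0,\theta)$ of $(\bar\partial,\theta)$. Its length is that of the shortest representative:
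$$|\nabla f|^2=\min_{\eta\in C^\infty(\operatorname{End}E)}\Big(\|\bar\partial\eta\|^2+\|\theta+[\theta,\eta]\|^2\Big).\tag{3}$$

**2.2. Lemma.**

(a) *The function $\nu$ is bounded on $M$.*

(b) *At a point of $M^s$ where $\nu>0$, we have $|\nabla f|^2<2f$.*

(c) *For each $0<b<1$ there is $k>0$ such that $\frac12|\nabla f|^2\ge bf-k\nu$ on $M^s$.*

*Proof.* (a) This is an integrated form of Simpson's basic estimate [S1, §2]. A nonzero $\theta$ spans a line subbundle $\Lambda\subset\operatorname{End}E$ with $\deg\Lambda\ge-\deg K_C$. Curvature decreases in subbundles, and $\langle[[A,A^*],A],A\rangle=|[A,A^*]|^2$. Hence $iF_\Lambda\le-\delta(A)\,i\,dz\wedge d\bar z$, and $\nu\le2\pi\deg K_C$.

(b) In (3), $\eta=0$ gives the value $2f$. It is a minimizer only if $\langle[\theta,\eta],\theta\rangle=0$ for all $\eta$, that is, only if $[\theta,\theta^*]=0$.

(c) By (3) it suffices to find $k$ such that, for all $r\times r$ matrices $A$ and $Y$,
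$$|A+[A,Y]|^2\ge b|A|^2-2k\,\delta(A).$$
By homogeneity assume $|A|=1$. For any polynomial $p$ we have $\operatorname{tr}(p(A)[A,Y])=0$, so
$$|A+[A,Y]|\cdot|p(A)|\ge|\operatorname{tr}Ap(A)|.$$
If $A_0$ is normal of norm one, choose $p$ with $p(A_0)=A_0^*$. Then $|\operatorname{tr}Ap(A)|/|p(A)|$ tends to $1$ as $A\to A_0$. So $|A+[A,Y]|^2\ge b$ for all $Y$ and all $A$ in an open subset of the unit sphere containing the normal matrices. On the compact complement $\delta$ has a positive lower bound, and any large $k$ will do. ∎

## 3. Proof of the Main Theorem

Fix a smooth ample curve $C\subset X$. It has genus at least two, and $\pi_1(C)\to\Gamma$ is onto. For $r\le3$, let $S_r\subset M$ be the set of restrictions to $C$ of the non-standard semisimple representations $\Gamma\to GL(r,\mathbb C)$.

Restriction is a closed embedding of character varieties. Hence it is also a proper, injective, circle-equivariant morphism of Higgs moduli spaces. The standard points are isolated, so $S_r$ is closed, invariant under the circle, and analytic for both $I$ and $J$.

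**Step 1: $\nu=0$ on $S_r$.** We use induction on $r$, the case $r=1$ being trivial. By induction, $\nu$ vanishes at the reducible points of $S_r$.

Suppose $\nu>0$ at some point of $S_r$, which then lies in $M^s$. By 2.2(b) there is $c\in(\frac12,1)$ such that $u=cf-\frac12|\nabla f|^2$ takes a value $\varepsilon>0$ there. Choose $b\in(c,1)$. By 2.2(c),
$$u\le k\nu-(b-c)f .$$
Wherever $u\ge\varepsilon$, we therefore have $\nu\ge\varepsilon/k$, and $f$ is bounded by 2.2(a). These two conditions define a compact subset of $S_r$ with no reducible points. So $u$ attains its maximum on $S_r\cap M^s$ at some point $q$. Since $u(q)>0$, the Higgs field at $q$ is nonzero.

A complex analytic set is regular at a point exactly when it is a smooth real submanifold near that point. So the singular locus of $S_r\cap M^s$ is the same for $I$ and for $J$. It is again analytic for both and invariant under the circle. Iterating, we find that $q$ lies on a circle-invariant submanifold $N\subset S_r\cap M^s$ that is complex for $I$ and $J$, and hence hyperkähler. (This is the stratification familiar from trianalytic subvarieties [V].)

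The field $I\nabla f$ is tangent to $N$, and so is $\nabla f$. Thus $f|_N$ satisfies the hypotheses of Lemma 2.1, with the same function $u$. By that lemma, $q$ is fixed by the circle. So $q$ is the restriction of an irreducible variation of Hodge structure on $X$ with $\theta\ne0$. By 1.1 it is standard, contrary to the definition of $S_r$.

**Step 2: the monodromy.** Let $\rho:\Gamma\to SL(3,\mathbb C)$ be semisimple and not standard. By Step 1, its Higgs field on $C$ is normal. Off a finite subset of $C$, the bundle $E$ is then locally the orthogonal sum of the holomorphic eigenbundles $E_j$ of $\theta$, with eigenforms $\omega_j$.

The Chern connection $d_h$ preserves each $E_j$. The flat connection $d_h+\theta+\theta^*$ equals $d_h+2\operatorname{Re}\omega_j$ on $E_j$. Consequently $\rho(\Gamma)$ permutes the spaces $E_j$ over a base point, and the stabilizer $\Gamma_j$ of $E_j$ acts on it by similitudes. The logarithm of the ratio of similitude is a homomorphism $\Gamma_j\to\mathbb R$.

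If all these homomorphisms vanish, a subgroup of finite index acts isometrically. Then $\rho(\Gamma)$ is bounded and $\rho$ is unitary.

Otherwise some $\Gamma_j$ has infinite abelianization, and $\Gamma_j\neq\Gamma$ because $b_1(X)=0$. Two of the eigenspaces then have the same dimension, so there are three eigenlines. Thus $\rho$ is monomial and $\Gamma_j$ has index $2$ or $3$. ∎

## 4. The remaining representations

**4.1. Proposition.** *Statement (R) holds for all representations if and only if both of the following hold:*

(i) *every subgroup of index $2$ or $3$ in $\Gamma$ has finite abelianization;*

(ii) *$H^1(\Gamma,\operatorname{Hom}(\sigma,\sigma'))=0$ whenever $\sigma\oplus\sigma'$ is a representation in $SU(3)$ with both summands nonzero.*

*Proof.* Assume (i) and (ii). The Main Theorem and (i) give (R) for semisimple representations. A non-semisimple one would be a nonsplit extension of some $W$ by some $W'$, so that $H^1(\Gamma,\operatorname{Hom}(W,W'))\neq0$. By the long exact sequence, the same would hold for the semisimplifications $\sigma,\sigma'$ of $W,W'$. But $\sigma\oplus\sigma'$ is reducible, hence not standard, hence unitary. This contradicts (ii).

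Conversely, a nonzero class in (ii) defines a nonsplit extension, which is neither standard nor unitary. If (i) fails, take a subgroup $\Gamma'$ of index $2$ or $3$ and a nonzero homomorphism $\varphi:\Gamma'\to\mathbb R$. Let $\tau$ be induced from $e^{\varphi}$. The character $\det\tau$ is real and of finite order, so it takes the values $\pm1$. According to the index, $\tau\oplus\det\tau$ or $\tau\otimes\det\tau$ lies in $SL(3,\mathbb C)$. Its image is unbounded and virtually abelian, so it is neither unitary nor standard. ∎
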